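# Eta invariants and spin bordism of flat $\mathbb Z_p$-manifolds: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilkey, Miatello and Podestá proved that a compact flat spin manifold with holonomy of odd prime order $p$ has integral reduced eta invariants, with one exception in dimension three. They deduced that it vanishes in the reduced spin bordism of $B\mathbb Z_p$. We give short, independent proofs of both statements. The first holds because $\mathrm{Spin}(n-1)$ has no nontrivial one-dimensional representation for $n\ge4$. The second holds because two copies of a spin torus bound.

## 1. Introduction

Let $M=\Gamma\backslash\mathbb R^n$ be a closed oriented flat manifold. Write $g(x)=B_gx+b_g$ for $g\in\Gamma$. The group $\Gamma$ is torsion-free, its translations form a lattice $\Lambda$, and the holonomy group $F=\{B_g\}\cong\Gamma/\Lambda$ is finite. We call $M$ a *$\mathbb Z_p$-manifold* if $F\cong\mathbb Z_p=\mathbb Z/p\mathbb Z$. A spin structure is a homomorphism $\varepsilon:\Gamma\to\mathrm{Spin}(n)$ lifting $g\mapsto B_g$.

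Let $S$ be the complex spinor module. The standard basis vectors $e_j$ act on $S$ as anticommuting skew-Hermitian operators with $e_j^2=-1$. Given a finite-dimensional unitary representation $\rho:\Gamma\to U(V)$, a *twisted spinor* on $M$ is a smooth map $\psi:\mathbb R^n\to S\otimes V$ with
$$\psi(gx)=(\varepsilon(g)\otimes\rho(g))\,\psi(x)\qquad(g\in\Gamma).\tag{1}$$
The twisted Dirac operator is $D=\sum_j e_j\partial_j$. If $E_\lambda$ denotes its $\lambda$-eigenspace, put
$$\eta(s)=\sum_{\lambda>0}(\dim E_\lambda-\dim E_{-\lambda})\,\lambda^{-s},\qquad \bar\eta=\tfrac12\big(\eta(0)+\dim E_0\big),$$
where $\eta(0)$ is defined by analytic continuation [APS].

For a $\mathbb Z_p$-manifold, let $\sigma:\Gamma\to\Gamma/\Lambda\cong\mathbb Z_p$ be the projection and let $\sigma_0$ be the trivial homomorphism. We use the same letters for the classifying maps $M\to B\mathbb Z_p$. Write $\bar\eta_\ell$ for $\bar\eta$ when $\rho(g)=e^{2\pi i\ell\sigma(g)/p}$.

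**Main Theorem** ([GMP, Theorems 1.1 and 1.2]). *Let $p$ be an odd prime, let $M$ be an $n$-dimensional $\mathbb Z_p$-manifold with any spin structure $\varepsilon$, and let $0\le\ell\le p-1$.*

**(a)** *We have $\bar\eta_\ell\in\mathbb Z$ unless $p=n=3$, in which case $\bar\eta_\ell\equiv\frac23\pmod{\mathbb Z}$. In all cases $\bar\eta_\ell-\bar\eta_0\in\mathbb Z$.*

**(b)** *We have $[M,\varepsilon,\sigma]-[M,\varepsilon,\sigma_0]=0$ in $\widetilde\Omega^{\mathrm{Spin}}_n(B\mathbb Z_p)$.*

The value $\frac23$ presupposes a sign convention, since reversing the orientation changes it to $-\frac23$. For $n=3$ we let $e_1e_2e_3$ act as $+1$. We orient $M$ as in [GMP, Example 2.5], so that the generating screw motion rotates by $+2\pi/3$ while advancing along $e_3$.

### Previous work

Pfäffle [P] computed the untwisted eta invariants of flat 3-manifolds. Miatello and Podestá [MP] gave multiplicity formulas for twisted Dirac operators on flat manifolds. Both they and Sadowski and Szczepański [SS] proved $\eta(0)\in\mathbb Z$ for the untwisted operator on a family with $n=p>3$.

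The only proof of the full theorem that I know is the original one [GMP]. For (a), it uses the Reiner–Charlap classification, an explicit list of spin structures and the formulas of [MP]. It then evaluates trigonometric products, twisted Gauss sums and sums of Legendre symbols, applies Dirichlet's class number formula, and compares the parities of $\eta(0)$ and $\dim E_0$. It derives (b) from (a) using Gilkey's theorem that eta invariants detect $\widetilde\Omega^{\mathrm{Spin}}_*(B\mathbb Z_p)$. That computation also gives closed formulas for $\eta(s)$, which we do not need or rederive.

### What is new

Our proof uses none of the ingredients just listed, and no index theorem. Besides basic facts on spinors, elliptic operators and bordism, it uses only the Hurwitz zeta value $\zeta(0,\theta)=\frac12-\theta$ and the isomorphism $\Omega_1^{\mathrm{Spin}}\cong\mathbb Z_2$.

For (a), we write $e^{2\pi i\bar\eta}$ as the value of a homomorphism $\mathrm{Spin}(n-1)\to U(1)$. This treats all dimensions, spin structures and twists together, and explains why $n=3$ is exceptional. For (b), we factor $\sigma$ through a map to the circle whose fibre bounds.

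The method also proves more:

- Integrality holds for every unitary twist on every oriented mapping torus of a flat torus isometry, in dimension $n\ge4$ (Theorem 2).
- The unreduced class $[M,\varepsilon,\sigma]$ vanishes (Corollary 3).
- Szczepański's integrality theorem for the signature operator [Sz] extends from dimension $7$ to all dimensions $4k-1\ge7$ (Corollary 4).

Several ideas are borrowed. Lemma 1 is a form of Calabi's classical fibration of a flat manifold over a circle (see [C]). Discarding a symmetric part of the spectrum is also the first step in [P], [MP] and [SS]. Formula (3) is an elementary case of Witten's holonomy formula [W], proved by Bismut and Freed [BF]; see also [T]. We prove directly the cases we use.

## 2. The manifold is a mapping torus

Write points of $\mathbb R^n$ as $(y,t)\in\mathbb R^{n-1}\times\mathbb R$. Call $M$ a *torus mapping torus* if, after rescaling the metric and choosing oriented orthonormal coordinates, $\Gamma$ is generated by a lattice $K$ of translations of $\mathbb R^{n-1}$ and one element
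$$\gamma(y,t)=(Ay+b,\ t+1),\qquad A\in SO(n-1),\quad AK=K.\tag{2}$$
Then $t:M\to\mathbb R/\mathbb Z$ is a fibre bundle with fibre $T=\mathbb R^{n-1}/K$. Rescaling does not change $\bar\eta$.

**Lemma 1.** *For $p$ an odd prime, every $\mathbb Z_p$-manifold is a torus mapping torus with $A$ of order $p$. In particular $n\ge3$.*

*Proof.* Put $N=\sum_{B\in F}B$ and $\tau(g)=Nb_g$. Since $NB_g=N$, the map $\tau:\Gamma\to\mathbb R^n$ is a homomorphism. If $g\notin\Lambda$, then $B_g$ generates $F$, so $g^p$ is the translation by $\tau(g)$. As $\Gamma$ is torsion-free, $\tau(g)\ne0$.

Thus $\ker\tau\subset\Lambda=\ker\sigma$, and $\sigma$ factors through $\tau(\Gamma)$. This is a finitely generated subgroup of $\mathbb R^n$, so it is free abelian. Hence $\sigma$ lifts to a nonzero homomorphism $h:\Gamma\to\mathbb Z$.

The normal subgroup $K=\ker h$ lies in $\Lambda$ and has rank $n-1$. Take its span as $\mathbb R^{n-1}$, and let $\gamma$ generate $\Gamma/K\cong\mathbb Z$. Then $B_\gamma$ generates $F$ and preserves $K$. Having odd order, it fixes $e_n$ and has determinant $1$. So $\gamma(y,t)=(Ay+b,t+L)$, and $L\neq0$ because $M$ is compact. Replace $\gamma$ by $\gamma^{-1}$ if necessary, and rescale so that $L=1$. ∎

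## 3. The eta invariant is a determinant

On a torus mapping torus, $\varepsilon(K)\subset\{\pm1\}$ and $\varepsilon(\Gamma)\subset\mathrm{Spin}(n-1)$. Let $S^\pm\subset S$ be the subspace on which $e_n=\mp i$. The group $\mathrm{Spin}(n-1)$ commutes with $e_n$, so it preserves $S^+$ and $S^-$. These spaces have equal dimension, because $e_1$ interchanges them. Put
$$V_0=\{v\in V:\ \rho(k)v=\varepsilon(k)v\text{ for all }k\in K\},\qquad d=\dim V_0.$$
Since $K$ is normal and $\varepsilon(K)$ is central, $\rho(\gamma)$ preserves $V_0$.

**Theorem 2.** *Let $M$ be a torus mapping torus of dimension $n\ge3$, with any spin structure $\varepsilon$ and any unitary twist $\rho$. Then*
$$e^{2\pi i\bar\eta}=\left(\frac{\det(\varepsilon(\gamma)\,|\,S^-)}{\det(\varepsilon(\gamma)\,|\,S^+)}\right)^{d}.\tag{3}$$
*If $n\ge4$, then $\bar\eta\in\mathbb Z$. If $n=3$ and $A$ is the rotation by $\phi$, then $\bar\eta\equiv-d\cdot\frac{\phi}{2\pi}\pmod{\mathbb Z}$.*

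*Proof.* **Step 1: only spinors independent of $y$ contribute.** Write
$$D=D'+e_n\partial_t,\qquad D'=\sum_{j<n}e_j\partial_j,\qquad Q=e_nD'.$$
The operators $D$, $e_n$ and $\partial_t$ preserve condition (1), so $D'$ and $Q$ do too. The operator $Q$ anticommutes with $D'$ and $e_n$, and commutes with $\partial_t$. It is formally self-adjoint and satisfies
$$QD=-DQ,\qquad Q^2=-\sum_{j<n}\partial_j^2.$$
Integration by parts on $M$ shows that $\ker Q$ consists of the spinors independent of $y$. In the same way, $D^2=-\sum_{j\le n}\partial_j^2$ shows that the elements of $E_0$ are constant. Hence $E_0\subset\ker Q$.

The maps $Q:E_\lambda\to E_{-\lambda}$ and $Q:E_{-\lambda}\to E_\lambda$ are adjoint, so they have equal rank. Therefore
$$\dim E_\lambda-\dim E_{-\lambda}=\dim(E_\lambda\cap\ker Q)-\dim(E_{-\lambda}\cap\ker Q).$$
It follows that $D$ and its restriction to $\ker Q$ have the same $\bar\eta$.

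**Step 2: the circle.** By (1), $\ker Q$ is the space of smooth maps
$$\psi:\mathbb R\to S\otimes V_0,\qquad\psi(t+1)=U\psi(t),\qquad U=\varepsilon(\gamma)\otimes\rho(\gamma).$$
On this space $D=e_n\,\frac{d}{dt}$. Diagonalize $U$ on $S^+\otimes V_0$ and on $S^-\otimes V_0$. Each eigenvalue $z$ on $S^\pm\otimes V_0$ gives a direct summand $\mp i\frac{d}{dt}$, acting on scalar functions with $u(t+1)=zu(t)$.

Write $z=e^{2\pi i\theta}$ with $0\le\theta<1$. The operator $-i\frac d{dt}$ has simple eigenvalues $2\pi(m+\theta)$, $m\in\mathbb Z$. For $\theta>0$ its reduced eta invariant is
$$\tfrac12\big(\zeta(0,\theta)-\zeta(0,1-\theta)\big)=\tfrac12-\theta.$$
The value $\frac12-\theta$ is also correct for $\theta=0$, when the spectrum is symmetric and the kernel is a line. So this summand contributes the factor $(-z)^{-1}$ to $e^{2\pi i\bar\eta}$.

The substitution $t\mapsto-t$ turns $+i\frac d{dt}$ into $-i\frac d{dt}$ and $z$ into $z^{-1}$. So a summand $+i\frac d{dt}$ contributes the factor $-z$. Multiplying all the factors gives
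$$e^{2\pi i\bar\eta}=\frac{\det(-U\,|\,S^-\otimes V_0)}{\det(-U\,|\,S^+\otimes V_0)}.$$
Now
$$\det(-U\,|\,S^\pm\otimes V_0)=\det(\varepsilon(\gamma)\,|\,S^\pm)^d\,\det(-\rho(\gamma)\,|\,V_0)^{\dim S^\pm}.$$
The last factor cancels in the quotient, because $\dim S^+=\dim S^-$. This proves (3).

**Step 3: evaluation.** For $n\ge4$, the group $\mathrm{Spin}(n-1)$ is connected and semisimple. The homomorphisms $\det(\,\cdot\,|\,S^\pm):\mathrm{Spin}(n-1)\to U(1)$ are therefore trivial, and $\bar\eta\in\mathbb Z$.

For $n=3$, the element $\varepsilon(\gamma)$ equals $\cos\frac\phi2+\sin\frac\phi2\,e_1e_2$ up to a sign, which cancels in (3). The operator $e_1e_2=-e_3$ acts on the line $S^\pm$ as $\pm i$. So the quotient in (3) is $e^{-i\phi/2}/e^{i\phi/2}=e^{-i\phi}$. ∎

**Proof of part (a).** Lemma 1 and Theorem 2 settle the case $n\ge4$.

Let $n=3$. The plane rotation $A$ has odd prime order and preserves a lattice, so its trace is an integer. This forces $p=3$, and $\phi=2\pi/3$ with our orientation. For $k\in K$ we have $k+Ak+A^2k=0$ and $\varepsilon(Ak)=\varepsilon(\gamma k\gamma^{-1})=\varepsilon(k)$. Hence $\varepsilon(k)^3=1$, so $\varepsilon(k)=1$. The twisting character is also trivial on $K$, so $d=1$. Theorem 2 gives $\bar\eta_\ell\equiv-\frac13\equiv\frac23\pmod{\mathbb Z}$.

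In every dimension the residue is independent of $\ell$, so $\bar\eta_\ell-\bar\eta_0\in\mathbb Z$. ∎

## 4. Bordism

We use two standard facts.

1. The map $\Omega_n^{\mathrm{Spin}}(S^1)\to\Omega_n^{\mathrm{Spin}}\oplus\Omega_{n-1}^{\mathrm{Spin}}$ given by $[X,f]\mapsto([X],[f^{-1}(x)])$, where $x$ is a regular value, is an isomorphism. This is the suspension isomorphism for spin bordism.
2. $\Omega_1^{\mathrm{Spin}}\cong\mathbb Z_2$ [M].

Every spin structure on a torus is a product of spin structures on circles. So Fact 2 gives $2[T]=0$ for every spin torus $T$ of positive dimension.

**Proof of part (b).** In the coordinates of Lemma 1, define
$$f:M\to\mathbb R/\mathbb Z,\qquad f(y,t)=2t.$$
The fibre $f^{-1}(0)$ consists of two parallel copies of the spin torus $T$, so its class is $2[T]=0$. By Fact 1,
$$[M,\varepsilon,f]=[M,\varepsilon,\mathrm{const}]\quad\text{in }\Omega_n^{\mathrm{Spin}}(S^1).\tag{4}$$

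Since $p$ is odd, there is $a\in\mathbb Z_p$ with $2a=\sigma(\gamma)$. Let $c:S^1\to B\mathbb Z_p$ represent $a$. On fundamental groups, $c\circ f$ kills $K$ and sends $\gamma$ to $2a$, so $c\circ f$ classifies $\sigma$. Applying $c_*$ to (4) gives $[M,\varepsilon,\sigma]=[M,\varepsilon,\sigma_0]$. ∎

This completes the proof of the Main Theorem.

## 5. Two further consequences

**Corollary 3.** *Under the hypotheses of the Main Theorem, $[M,\varepsilon,\sigma]=0$ in the unreduced group $\Omega_n^{\mathrm{Spin}}(B\mathbb Z_p)$. In particular, $(M,\varepsilon)$ is a spin boundary.*

*Proof.* Here we also use that $\Omega_3^{\mathrm{Spin}}=0$ and that $\Omega_*^{\mathrm{Spin}}$ has no odd torsion [St, Chapter XI].

Passing to the total space of a principal $\mathbb Z_p$-bundle defines a homomorphism $\Omega_n^{\mathrm{Spin}}(B\mathbb Z_p)\to\Omega_n^{\mathrm{Spin}}$. Applied to (b), it gives $[\Lambda\backslash\mathbb R^n]=p\,[M,\varepsilon]$. The left side vanishes, since $n\ge3$ and this spin torus has a spin 3-torus as a factor. Hence $[M,\varepsilon]=0$, and (b) gives $[M,\varepsilon,\sigma]=[M,\varepsilon,\sigma_0]=0$. ∎

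**Corollary 4.** *On a torus mapping torus of dimension $4k-1\ge7$, the eta invariant of the odd signature operator is an integer.*

*Proof.* Choose a spin structure $\varepsilon$ by sending $K$ to $1$ and $\gamma$ to a lift of $A$. Up to sign, the odd signature operator on even forms is the Dirac operator twisted by the spinor bundle. This is the case $V=S$, $\rho=\varepsilon$ of Theorem 2. Therefore $\eta(0)=2\bar\eta-\dim E_0\in\mathbb Z$. ∎

In dimension $7$, Corollary 4 is [Sz, Theorem 1], proved there by a computer-assisted case analysis. The corollary also applies to the family with holonomy $\mathbb Z_{2(4k-2)}$ in [Sz, §4], whose integrality is left open in that paper.
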